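\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\abs}{|\cdot|}

\title{\large Isolated unitary representations with the infinitesimal character of a discrete series for classical groups over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the topology of the unitary dual of the split $p$-adic groups $\mathrm{SO}_{2n+1}(F)$ and $\mathrm{Sp}_{2n}(F)$. Among the irreducible unitary representations that have the infinitesimal character of a discrete series, we determine those which are isolated. The criterion consists of three explicit conditions on M\oe glin's parameter, and it is a $p$-adic counterpart of Vogan's theorem on isolated cohomological representations. Each of the remaining representations lies at the end of an explicit complementary series. In particular, we classify the isolated tempered representations in every rank.
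\end{abstract}

\tableofcontents

\section{Introduction}

The isolated points of a unitary dual cannot be reached by deforming other unitary representations, so any classification has to account for them separately. For $p$-adic general linear groups they were found by Tadi\'c \cite{T1}. For real groups, Vogan \cite{V} determined which cohomological representations are isolated. We consider the split groups $G_n=\mathrm{SO}_{2n+1}(F)$ and $\mathrm{Sp}_{2n}(F)$ over a $p$-adic field $F$. Here Mui\'c and Tadi\'c \cite{MT} described the isolated unramified representations, and Tadi\'c \cite{T5} counted them. The unitary dual is also known in corank at most $3$ by Tadi\'c \cite{T7}, and in corank $4$ by Liu, Lo and Wen \cite{LLW}.

Atobe and M\'inguez \cite{AM2} proved that a representation of good parity is unitary exactly when it is of Arthur type. Their theorem does not say which of these representations can be deformed. Beyond the cases above, we know of no answer to the following question, even for discrete series.

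\begin{prob}\label{problem}
Which representations of Arthur type are isolated in the unitary dual of $G_n$?
\end{prob}

We solve it for the representations whose infinitesimal character is that of a discrete series. Let
\[
\phi=\bigoplus_\rho\bigoplus_{j\in J_\rho}\rho\boxtimes S_{2j+1}
\]
be a discrete $L$-parameter, and let $\cU_\phi$ be the set of irreducible unitary representations with the infinitesimal character of $\phi$. M\oe glin describes each of them as $\pi(\cC)$ for a \emph{configuration} $\cC$. A configuration divides each $J_\rho$ into \emph{clusters}, which are intervals carrying an integer $l\geq1$, and \emph{free} positions, which carry a sign and a type. The \emph{core} is the initial string of free positions whose signs alternate as they do for a supercuspidal representation. Full definitions are in Section \ref{config}. Our main result is the following.

\begin{thm}\label{main}
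A representation $\pi(\cC)\in\cU_\phi$ is isolated in the unitary dual of $G_n$ if and only if none of the following holds for any $\rho$.
\begin{enumerate}
\item[(a)] There is a cluster with $l=1$.
\item[(b)] Two free positions $j-1,j$ have the same sign, and either they have the same type or $j-1$ is in the core; or the position $\frac12$ is free with sign $+1$.
\item[(c)] There is a free position $x\geq1$ with $x-1\notin J_\rho$ which lands in the core when it is moved to $x-1$.
\end{enumerate}
If one of them holds, then $\pi(\cC)$ is a subquotient at the end of a complementary series $\delta\abs^s\rtimes\pi_0$, where $\delta$ is a Steinberg representation or the Zelevinsky dual of one.
\end{thm}

Conditions (a) and (b) resemble Vogan's conditions on factors $\mathrm{SU}(m,1)$ and on noncompact simple roots. For tempered representations we obtain a complete answer.

\begin{cor}\label{tempered}
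An irreducible tempered representation of $G_n$ is isolated in the unitary dual if and only if it is a discrete series $\pi(\phi,\varepsilon)$ with the following properties for every $\rho$. We write $S_a$ for $\rho\boxtimes S_a$, and agree that $S_0$ occurs in $\phi$ with $\varepsilon(S_0)=1$.
\begin{enumerate}
\item[(i)] If $S_a$ and $S_{a+2}$ both occur in $\phi$, then $\varepsilon(S_a)\neq\varepsilon(S_{a+2})$.
\item[(ii)] If $S_3$ occurs, then so does $S_1$.
\item[(iii)] If $a\geq4$ and $S_a,S_{a-4},S_{a-6},\ldots$ all occur but $S_{a-2}$ does not, then $\varepsilon(S_a)=\varepsilon(S_{a-4})$.
\end{enumerate}
\end{cor}

For example, the Steinberg representation of $G_n$ is isolated exactly when $n\geq2$.

As in \cite{V}, isolation is deduced from the vanishing of $\Ext^1$. The key to this vanishing is an idea of Bo\v snjak and Stadler \cite{BS}. They encode each extended segment by one integer $\mu$, so that non-vanishing becomes a system of linear inequalities and induction from Speh representations decomposes along lattice points. We induce from a nested chain of Speh representations. Their inequalities force the lattice point to be a path with steps $\pm1$ ending at $\mu$, and intertwining operators read off the steps. Thus $\mu$ can be detected on subquotients of an induced representation. We also follow \cite{BS} in counting derivatives. The signs of the intertwining operators were used before, for a single Speh representation, to prove non-unitarity \cite{AM2,HJLLZ}.

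We do not treat the other infinitesimal characters in Problem \ref{problem}. Since we use Arthur's classification \cite{Ar,AGIKMS}, our results share its dependence on the twisted weighted fundamental lemma.

Chapter \ref{prelim} fixes notation. Chapter \ref{arthur} recalls the two parametrizations that we use and bounds the Jacquet modules of $\pi(\cC)$. Theorem \ref{main} is proved in Chapter \ref{criterion}. Three general lemmas are proved in the Appendix.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notations}

Representations are smooth, complex and of finite length. We write $\pi_1\leq\pi$ if the semisimplification of $\pi$ contains that of $\pi_1$. The symbols $\times$ and $\rtimes$ denote normalized parabolic induction. Supercuspidal representations of general linear groups are identified with their Langlands parameters.

For a self-dual supercuspidal $\rho$, let $\Lambda$ be the one of $\Z$, $\frac12+\Z$ such that $\rho\boxtimes S_{2j+1}$ has the same type as the dual group for $0\leq j\in\Lambda$. Elements of $\Lambda$ are \emph{letters}, and the non-negative ones are \emph{positions}. We usually fix $\rho$, drop it from the notation and put $\rho_x=\rho\abs^x$.

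\subsection{General Linear Groups}

For a progression $w=(x,\ldots,y)$ with step $\pm1$, let $\langle w\rangle$ be the unique irreducible subrepresentation of $\rho_x\times\cdots\times\rho_y$. If $x\geq y$, this is $\Delta[x,y]$. For $A\geq|D|$ we write $u[A,D]$ for the Speh representation $u_\rho(A+D+1,A-D+1)$. It is self-dual, its exponents run from $-A$ to $A$, and every term of its minimal Jacquet module begins with $\rho_D$. A product of two essentially Speh representations is irreducible if the set of exponents of one contains that of the other \cite{T6}.

\subsection{Classical Groups}

The infinitesimal character of an irreducible $\pi$ is the restriction of its $L$-parameter along $t\mapsto(t,\mathrm{diag}(|t|^{1/2},|t|^{-1/2}))$. It depends only on the supercuspidal support. We say that $\pi$ has \emph{good parity} if it consists of $\rho_x$ with $\rho$ self-dual and $x\in\Lambda$. Let $n(x)$ be the multiplicity of $\rho_x$ in it, and put
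\[
m(x)=n(x)-n(x+1)\quad(x\geq0),\qquad m(-\tfrac12)=1.
\]
For $\pi\in\cU_\phi$, the function $m$ on positions is the indicator function of $J=J_\rho$.

We use two consequences of Jantzen's decomposition \cite{J} and of \cite{T4,T8}.
\begin{enumerate}
\item[(G1)] If $\pi_0$ has good parity, then $\langle w\rangle\abs^s\rtimes\pi_0$ is irreducible whenever $s$ is real and the exponents of $\langle w\rangle\abs^s$ are not in $\Lambda$.
\item[(G2)] Every irreducible representation is of the form $\tau_1\times\cdots\times\tau_r\rtimes\pi_0$. Here each irreducible $\tau_i$ is supported on one line that is not self-dual, and $\pi_0$ is supported on self-dual lines.
\end{enumerate}

Two non-isomorphic irreducible representations are \emph{neighbours} if $\Ext^1(\pi,\pi')\neq0$. The relation is symmetric, because the MVW-functor composed with the contragredient fixes all irreducibles. Neighbours have the same supercuspidal support.

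\subsection{Derivatives}

Let $D_x\pi$ be the coefficient of $\rho_x$ in the semisimplified Jacquet module of $\pi$. For $w=(x_1,\ldots,x_r)$ put $D_w=D_{x_r}\circ\cdots\circ D_{x_1}$. We call $w$ a \emph{word of $\pi$} if $D_w\pi\neq0$. It is \emph{$k$-bounded} if all $|x_i|\leq k$. The set of \emph{initial letters} is $\In(\pi)=\{x: D_x\pi\neq0\}$, and $e_x(\pi)$ is the largest $e$ with $D_x^e\pi\neq0$. The following facts are standard \cite{T3,X1,AM1}.
\begin{enumerate}
\item[(D1)] $D_x$ and $D_y$ commute if $|x-y|\neq1$.
\item[(D2)] $D_w(\tau\rtimes\pi)$ is a sum over the ways of dividing $w$ into three subwords. One is removed from the left of $\tau$, one from the left of $\tau^\vee$, and one from $\pi$.
\item[(D3)] If $\pi$ is irreducible and $x\in\In(\pi)$, then $\pi\hookrightarrow\rho_x\rtimes X$ for some irreducible $X\leq D_x\pi$. If $x\neq0$ and $e_x(\pi)=1$, then $X=D_x\pi$.
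\item[(D4)] If $\pi$ is irreducible, $D_w(\langle w\rangle\rtimes\pi)=\pi$ and $\langle w\rangle\rtimes\pi\cong\langle w\rangle^\vee\rtimes\pi$, then $\langle w\rangle\rtimes\pi$ is irreducible (cf.\ \cite[Section 4.2]{BS}).
\end{enumerate}

For irreducible $\pi$ and any $k$ there is an embedding $\pi\hookrightarrow\sigma\rtimes X$ with $\sigma$ and $X$ irreducible, where the letters of $\sigma$ are $k$-bounded and $X$ has no $k$-bounded initial letter. By (D2), the number of letters of $\sigma$ is the maximal length of a $k$-bounded word $w$ of $\pi$, and $D_w\pi$ is a multiple of $X$ for every such word of maximal length. So $X$ is unique, and we denote it by $\pi_{(k)}$.

\begin{lemma}\label{poles}
Let $\pi$ be irreducible and of good parity.
\begin{enumerate}
\item For $x\geq1$ we have $e_x(\pi)+e_{-x}(\pi)\geq m(x)-m(x-1)$.
\item If $x>0$, $m(x)=m(x-1)$ and $\pm x\notin\In(\pi)$, then $\rho_x\rtimes\pi$ is irreducible.
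\item Let $0<y<z$ and $m(y)=m(z)=1$. Suppose that for $w=(y,\ldots,-z)$ and for $w=(z,\ldots,-y)$, no non-zero term of $D_w(\Delta[y,-z]\rtimes\pi)$ removes a letter from $\pi$. Then $\Delta[y,-z]\rtimes\pi$ is irreducible.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app1}. Part 1 is an analogue of the jump formula for quiver Hecke algebras \cite{LV}.

\section{Representations of Arthur type}\label{arthur}

\subsection{Arthur packets with discrete diagonal restriction}\label{config}

Every $\pi\in\cU_\phi$ has good parity, so it lies in an Arthur packet $\Pi_\psi$ by \cite[Theorem 1.1]{AM2}. The restriction of $\psi$ to the diagonal $\mathrm{SL}_2(\mathbb C)$ is tempered and has the infinitesimal character of $\phi$, so it equals $\phi$. Thus $\cU_\phi$ is the union of the packets with diagonal restriction $\phi$.

\begin{de}
A \emph{configuration} $\cC$ consists, for each $\rho$, of a partition of $J_\rho$ into intervals $[A,B]=\{A,A-1,\ldots,B\}$, called \emph{blocks}. Each block carries a \emph{type} $\zeta=\pm1$, an integer $0\leq l\leq\frac{A-B+1}2$, and alternating signs on the positions $B+l,\ldots,A-l$. The product of all signs is $1$. The parameter of $\cC$ is $\psi=\bigoplus\rho\boxtimes S_{A+\zeta B+1}\boxtimes S_{A-\zeta B+1}$.
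\begin{enumerate}
\item A block with $l\geq1$ is a \emph{cluster}. The positions in the other blocks are \emph{free}.
\item The \emph{core} is the longest string of consecutive free positions with alternating signs that starts at $0$, or starts at $\frac12$ with sign $-1$. It may be empty.
\item A \emph{run} is a maximal interval of free positions outside the core that have one type and alternating signs.
\item The \emph{array} of a block has the rows $\zeta(B+i),\zeta(B+i-1),\ldots,\zeta(-A+i)$ for $0\leq i\leq A-B$. Its top left entry $\zeta B$ is its \emph{corner}.
\end{enumerate}
\end{de}

\begin{thm}[M\oe glin \cite{M1,M2}; see {\cite[Sections 6, 7]{X2}} and {\cite[Section 1]{X3}}]
There is a bijection $\cC\mapsto\pi(\cC)$ from the configurations with parameter $\psi$ onto $\Pi_\psi$. The representation $\pi=\pi(\cC)$ has the following properties.
\begin{enumerate}
\item[(M1)] It does not depend on how the free positions are grouped into blocks, or on the types in the core. A cluster with $B=0$ can be given either type, with the same $l$.
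\item[(M2)] Let $[A,B]$ be a cluster with first row $w$. Let $\pi^-$ be obtained by replacing it with $[A-1,B+1]$ and $l$ with $l-1$. Then $\pi$ is the unique irreducible subrepresentation of $\langle w\rangle\rtimes\pi^-$.
\item[(M3)] Suppose that the lowest position $x$ outside the core is free, of type $\zeta$. If $x\geq1$ and $x-1\notin J$, then $\pi\hookrightarrow\rho_{\zeta x}\rtimes\pi(\cC')$, where $\cC'$ is obtained by moving $x$ to $x-1$. Otherwise $\pi\hookrightarrow\langle\zeta x,\ldots,\zeta(1-x)\rangle\rtimes\pi(\cC')$, where $\cC'$ is obtained by deleting $x$ and $x-1$ (only $x$ if $x=\frac12$).
\item[(M4)] If all positions are free and of type $+$, then $\pi$ is the discrete series whose character is given by the signs. It is supercuspidal if all positions lie in cores. Aubert duality reverses all types.
\end{enumerate}
\end{thm}

The statement on $B=0$ in (M1) follows from (M4) and \cite[Theorem 6.2]{A1}. Property (M3) is usually stated without clusters. It extends by (M2), because the rows of higher clusters commute with the segments involved.

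Unless we say otherwise, the blocks are the clusters, the runs, and the single positions of the core. All statements above are symmetric under changing the sign of every letter and every type, so we often treat type $+$ only.

\begin{de}
We call $\pi(\cC)$ \emph{rigid} if none of the conditions (a), (b), (c) of Theorem \ref{main} holds.
\end{de}

Condition (b) says that two adjacent runs have the same type, or that a run is adjacent to the core or starts at $\frac12$.

\subsection{Extended multi-segments}

We now recall the parametrization of \cite[Sections 3.3--3.5]{BS}, which refines that of Atobe \cite{A1,A2}. Let $\psi$ be any parameter of good parity. Write its summands $\rho\boxtimes S_{a_i}\boxtimes S_{b_i}$ as segments $[A_i,D_i]$, where $a_i=A_i+D_i+1$ and $b_i=A_i-D_i+1$. Order them by increasing $D_i$, and by decreasing $A_i$ when the $D_i$ agree. A block $[A,B]$ of type $\zeta$ gives the segment $[A,\zeta B]$.
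\begin{enumerate}
\item[(E1)] The members $\pi(\cS)$ of $\Pi_\psi$ correspond bijectively to the families $\cS=(\mu_i)$ of integers $\mu_i\equiv b_i \pmod 2$ that satisfy a sign condition and certain inequalities. These are the bounds $|\mu_i|\leq b_i$ and $|\hat\mu_i|\leq a_i$, where $\hat\mu_i$ is $\mu_i$ or $\mu_i-1$ according as $D_i\in\Z$ or not, and
\begin{equation}\label{ineq}
\Big|\sum_{t=i}^{j-1}(-1)^{\#\{t<k<j\,:\,A_i\geq A_k\}}(\mu_{t+1}-\mu_t)\Big|\leq|A_j-A_i|+|D_j-D_i|
\end{equation}
for all \emph{connected} pairs $i<j$. Connected means that no $k$ between $i$ and $j$ has $A_i\geq A_k\geq A_j$ or $A_i<A_k<A_j$. In particular \eqref{ineq} bounds $|\mu_{i+1}-\mu_i|$.
\end{enumerate}

By construction, $\pi(\cS)$ is obtained by derivatives from the representation with the same $\mu_i$ whose segments have been shifted upwards until they are non-negative, disjoint and increasing. The latter is $\pi(\cC)$ with all types $+$, where the $i$-th block has $|\mu_i|$ signs, starting with $\mathrm{sgn}(\mu_i)\prod_{j<i}(-1)^{b_j-1}$. In any configuration, two one-element blocks $j-1,j$ of type $+$ have equal signs exactly when they have equal $\mu$ (\cite[Section 6]{A1}, \cite[Theorem 1.3]{X3}).

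\begin{lemma}\label{charge}
If two members of $\Pi_\psi$ have the same supercuspidal support, then they have the same value of $c=\sum_i(-1)^i\mu_i$ for each $\rho$.
\end{lemma}

\begin{proof}
Derivatives preserve the classical part of the supercuspidal support, so we may shift the segments as above. If $\eta_1,\eta_2,\ldots$ are the signs of $\cC$ from the bottom, then $c=\sum_t(-1)^t\eta_t$. The steps (M2) and (M3) preserve this sum, except that deleting $\frac12$ replaces $c$ by $-1-c$. They end at the supercuspidal representation in the support. Since $\psi$ determines the parity of $c$, the claim follows.
\end{proof}

\subsection{Parabolic induction with Speh representations}

Let $u=u[A,D]$ with $A\in\Lambda$, and let $\pi(\cS)\in\Pi_\psi$.
\begin{enumerate}
\item[(E2)] We have $u\rtimes\pi(\cS)=\bigoplus_\nu\pi(\cS_\nu)$. Here $\cS_\nu$ is obtained by inserting $[A,D]$ twice with parameter $\nu$, and $\nu$ runs over the values allowed by (E1) \cite[Section 3.5]{BS}. If $[A,D]$ already occurs in $\psi$ with parameter $\mu$, then \eqref{ineq} forces $\nu=\mu$, so $u\rtimes\pi(\cS)$ is irreducible.
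\item[(E3)] Let $M(z):u\abs^z\rtimes\pi(\cS)\to u\abs^{-z}\rtimes\pi(\cS)$ be the standard intertwining operator. There is a meromorphic function $r(z)$, depending only on $u$ and $\psi$, such that $r(z)M(z)$ is holomorphic at $0$ and acts there on $\pi(\cS_\nu)$ by $(-1)^{\lfloor\nu/2\rfloor}$.
\end{enumerate}

Statement (E3) is the local intertwining relation (\cite[Theorem 2.4.1]{Ar}, \cite{AGIKMS}), in the form of \cite[Section 3.2]{HJLLZ}. The scalar is the value of Arthur's character on the inserted summand. By \cite[Theorem 3.6]{A1}, rewritten in the coordinates of \cite{BS}, this value is $(-1)^{\lfloor\nu/2\rfloor}$ times a sign depending only on $u$ and $\psi$.

\subsection{Derivatives of the representations $\pi(\cC)$}

\begin{lemma}\label{words}
Let $w$ be a word of $\pi(\cC)$.
\begin{enumerate}
\item The letters of $w$ are obtained, in order, by deleting entries from the arrays of the blocks. An entry is deleted only after all entries above it and to its left.
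\item If $[A,B]$ is a block and $w$ is $A$-bounded, then $w$ has at most one letter $\pm A$, and none if $A=0$.
\item If $j$ is free of type $\zeta$ and $w$ is $j$-bounded, then $w$ does not contain $-\zeta j$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app2}. We say that a letter \emph{comes from} a block when it is deleted from the array of that block, and we use part 1 without further reference.

\begin{lemma}\label{equal}
Let $j-1,j$ be free positions of $\pi=\pi(\cC)$ with the same type $\zeta$ and the same sign. Then $\pi\hookrightarrow\langle\zeta j,\ldots,\zeta(1-j)\rangle\rtimes\pi_0$ for some $\pi_0$ of Arthur type and good parity.
\end{lemma}

\begin{proof}
By Aubert duality we may take $\zeta=+$. Make $j-1$ and $j$ one-element blocks and write $\pi=\pi(\cS)$. The two segments have the same parameter $\nu$. Let $\cS'$ be obtained by replacing $[j,j]$ with $[j-1,j-1]$.

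Consider the inequalities \eqref{ineq} for $\cS'$. Those joining the new segment to an earlier one are trivial, or repeat an inequality for the other copy of $[j-1,j-1]$. Those joining either copy to a later segment follow from the inequality for $[j,j]$ in $\cS$. The others are unchanged. Hence $\pi(\cS')\neq0$.

The derivatives that shift the later segments involve letters $\geq j+2$ only, so they commute with $D_j$. Thus $D_j\pi=\pi(\cS')$, and by (E2)
\[
\pi\hookrightarrow\rho_j\times\Delta[j-1,1-j]\rtimes\pi_0 .
\]
The product $\rho_j\times\Delta[j-1,1-j]$ has the constituent $\Delta[j,1-j]$ and one other, which has the word $(j-1,\ldots,1-j)$. By Lemma \ref{words}(3) this is not a word of $\pi$.
\end{proof}

\begin{lemma}\label{initial}
Let $\pi=\pi(\cC)$.
\begin{enumerate}
\item Let $w$ be the first row of a cluster $[A,B]$. If $X$ has no $A$-bounded word containing $\pm A$, then $D_w(\langle w\rangle\rtimes X)=X$. In particular $D_w\pi=\pi^-$.
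\item $\In(\pi)$ is the set of corners of the clusters and runs.
\item If $[A,B]$ is a cluster or run with $B>0$, then its first column is a word of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The last letter of $w$ can only be removed from the left of $\langle w\rangle$, and then all of $w$ is. The hypothesis holds for $\pi^-$, in which the position $A$ is missing.

2 and 3. We first prove 3, for type $+$, assuming that $B$ is initial. After the letters $B,\ldots,j-1$ with $j\leq A$, we have $m(j-1)=0$ and $m(j)=1$. By Lemma \ref{poles}(1), $j$ or $-j$ can follow. The letter $-j$ would have to come from the first row, which has not been continued. So $j$ follows.

Every initial letter is a corner, and positions of the core are excluded by Lemma \ref{words}(3) and (M1). Corners of clusters are initial by (M2). For the corner $k$ of a run of type $+$ we use induction on $k$.
\begin{itemize}
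\item If $k=\frac12$ or $k-1$ is in the core, use (M3).
\item If $k\geq1$ and $k-1\notin J$, use Lemma \ref{poles}(1); the letter $-k$ is not a corner.
\item If $k-1$ lies in a run of type $+$, use Lemma \ref{equal}.
\item Otherwise $k-1$ is the top of a cluster of type $+$, or of a block of type $-$ with $B>0$. Remove the first row of the former, or the first column of the latter. Then $m(k-1)=0$, so the letter $k$ can follow. By (D1) it can be moved to the front.\qedhere
\end{itemize}
\end{proof}

\section{The isolation criterion}\label{criterion}

In the terminology of Chapter \ref{arthur}, the equivalence to be proved is the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{A representation in $\cU_\phi$ is isolated if and only if it is rigid.}

\subsection{Outline of the proof}

If $\pi$ is not rigid, we construct a complementary series ending at $\pi$ in Section \ref{nonrigid}. The converse takes three steps.
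\begin{enumerate}
\item A representation in $\cU_\phi$ that is not isolated has a neighbour in $\cU_\phi$ (Section \ref{general}).
\item Two members of one packet are never neighbours (Section \ref{onepacket}). This is where the linear inequalities are needed.
\item A rigid representation and a neighbour of it in $\cU_\phi$ would lie in one packet (Sections \ref{prep} and \ref{rigid}).
\end{enumerate}

\subsection{General statements}\label{general}

\begin{lemma}\label{limit}
Let $\pi\in\cU_\phi$ be non-isolated. Then $\pi$ has a neighbour in $\cU_\phi$, or there is a properly induced representation $\tau\rtimes\pi_0$, with $\tau$ and $\pi_0$ irreducible, all of whose constituents are isomorphic to $\pi$.
\end{lemma}

This is proved in Appendix \ref{app3}.

\begin{lemma}\label{noself}
The second alternative in Lemma \ref{limit} does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. Choose $\rho$ occurring in $\tau$, and a word $t$ of $\tau$ that uses all its letters for this $\rho$. Reversing $t$ and changing signs gives a word $t^\vee$ of $\tau^\vee$. Both $t$ and $t^\vee$ are words of $\pi$. Let $A$ be the largest absolute value of a letter of $t$. By Lemma \ref{words}, $A$ lies in a cluster or run of $\pi$, say of type $+$.

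If this block contained $A+1$, then $\pi_0$ would have $m(A+1)=1>m(A)$. By Lemma \ref{poles}(1), one of $\pm(A+1)$ would be initial for $\pi_0$, hence for $\pi$, contradicting Lemma \ref{initial}(2). So the block is $[A,B]$ for some $B$.

By Lemma \ref{words}(2), $t$ has exactly one letter $\pm A$. Exchanging $\tau$ and $\tau^\vee$, we may assume that it is $-A$. Then $t^\vee$ contains $A$, so it contains the first column $B,\ldots,A$ in this order. Hence $t$ contains $-A,\ldots,-B$ in this order, and these letters come from $[A,B]$.

The letter $-A$ ends the first row. A later $-A+1$ can only end the second row, and so on. Thus $t$ deletes the whole array. It therefore contains $A$ as well, a contradiction.
\end{proof}

\begin{lemma}\label{ext}
Let $\pi,\pi'$ be neighbours, and let $\pi'\hookrightarrow\sigma\rtimes X'$ with $\sigma$ and $X'$ irreducible. Then one of the following holds.
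\begin{enumerate}
\item $\pi\leq\sigma\rtimes X'$.
\item The Jacquet module of $\pi$ has a constituent $\sigma_1\otimes X$, where $\sigma_1$ has the same support as $\sigma$, and $X$ is isomorphic to $X'$ or is a neighbour of $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If 1 fails, then $\Ext^1(\pi,\pi')$ injects into $\Ext^1(\pi,\sigma\rtimes X')$. Now apply Frobenius reciprocity and the K\"unneth formula.
\end{proof}

In particular, if $y\neq0$ is initial for $\pi'$ but not for its neighbour $\pi$, then $\pi\leq\rho_y\rtimes D_y\pi'$. By (D2), for every $w$,
\begin{equation}\label{transfer}
D_w\pi\ \leq\ \rho_y\rtimes D_{(y,w)}\pi'+\sum_{w'}D_{(y,w')}\pi',
\end{equation}
where $w'$ runs over the words obtained from $w$ by deleting one letter $\pm y$.

\subsection{The case of a single packet}\label{onepacket}

In this section $\psi$ has discrete diagonal restriction, and the blocks are those of $\psi$.

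\begin{lemma}\label{single}
If $\pi,\pi'\in\Pi_\psi$ are neighbours, they have the same $\mu$ on every one-element block $j$.
\end{lemma}

\begin{proof}
Let $0\to\pi'\to E\to\pi\to0$ be non-split. Let $w$ be the only row of the block, and put $u=\langle w\rangle=u[j,\zeta j]$. By (E2), $u\rtimes\pi$ and $u\rtimes\pi'$ are irreducible and non-isomorphic.

Consider the operator $r(z)M(z)$ of (E3) on $u\abs^z\rtimes E$. If it had a pole at $0$, its leading coefficient would give a non-zero map $u\rtimes\pi\to u\rtimes\pi'$. So it is holomorphic at $0$.

Suppose that the two values of $\mu$ differ. They then differ by $2$, so the operator has two distinct eigenvalues and $u\rtimes E\cong(u\rtimes\pi)\oplus(u\rtimes\pi')$. The Jacquet module of $u\rtimes E$ surjects onto $u\otimes E$. By (D2) and Lemma \ref{words}(3), we have $D_w(u\rtimes\pi)=2\pi$ and $D_w(u\rtimes\pi')=2\pi'$. So the images of the two summands are $u\otimes\pi$ and $u\otimes\pi'$, and $E$ splits. This is a contradiction.
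\end{proof}

\begin{lemma}\label{upper}
Let $\pi,\pi'\in\Pi_\psi$. Let $[A,B]$ be a cluster of $\pi'$ with first row $w$, put $\sigma=\langle w\rangle$, and suppose that $\pi\leq\sigma\rtimes\pi'^-$. Then $\pi$ and $\pi'$ have the same $\mu$ on every block $[A',B']$ with $B'>A$.
\end{lemma}

\begin{proof}
Call a triple $(\pi_1,\pi_1',X)$ of representations of Arthur type and good parity \emph{compatible} if
\begin{itemize}
\item $\pi_1$ and $\pi_1'$ lie in one packet;
\item $\pi_1\leq\sigma\rtimes X$ and $\pi_1'\hookrightarrow\sigma\rtimes X$;
\item $X$ has no $A$-bounded word containing $\pm A$.
\end{itemize}
Then $D_w\pi_1'=X$ by Lemma \ref{initial}(1). The triple $(\pi,\pi',\pi'^-)$ is compatible.

\emph{Claim.} Let $(\pi_1,\pi_1',X)$ be compatible and $u=u[C,D]$ with $|D|>A$. Then there are summands $\pi_2,\pi_2',X_2$ of $u\rtimes\pi_1$, $u\rtimes\pi_1'$, $u\rtimes X$ that form a compatible triple, such that the parameters $\nu,\nu'$ inserted in $\pi_2,\pi_2'$ are congruent modulo $4$.

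The product $u\times\sigma$ is irreducible, so $u\rtimes(\sigma\rtimes X)\cong\sigma\rtimes(u\rtimes X)$. The standard operator on $u\abs^z\rtimes(\sigma\rtimes X)$ is a composite of three operators. The first moves $u\abs^z$ past $\sigma$, the second is the operator for $X$, and the third moves $u\abs^{-z}$ back. The leading coefficients of the first and third at $z=0$ are inverse to each other up to a scalar. By (E3), the leading coefficient $N$ of the composite therefore acts by a non-zero scalar on each $\sigma\rtimes X_2$, where $X_2$ is a summand of $u\rtimes X$.

Standard operators are compatible with subquotients. Since $r(z)$ is the same for $\pi_1$ and $\pi_1'$, there is one constant $c\neq0$ such that $N$ acts on the summands of both $u\rtimes\pi_1$ and $u\rtimes\pi_1'$ by $c(-1)^{\lfloor\nu/2\rfloor}$.

Take any summand $\pi_2$ of $u\rtimes\pi_1$. It occurs in some $\sigma\rtimes X_2$ on which $N$ has the same eigenvalue. As $|D|>A$, no letter of an $A$-bounded word can be removed from $u$. Hence the summands of $u\rtimes X$ satisfy the third condition of compatibility, and
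\[
D_w(u\rtimes\pi_1')=u\rtimes X=D_w(\sigma\rtimes(u\rtimes X)).
\]
So $u\rtimes\pi_1'$ has a non-zero projection to $\sigma\rtimes X_2$, and one of its summands $\pi_2'$ embeds there. Comparing eigenvalues proves the claim.

Let $\zeta'$ be the type of $[A',B']$ and put $q=A'-B'+1$. Apply the claim successively to
\[
u[B'+i-1,\zeta'B'],\qquad i=1,\ldots,q.
\]
We obtain parameters $\nu_i\equiv\nu_i'\pmod4$. In the resulting extended multi-segments, the inserted segments are consecutive, and the last one is a copy of $[A',\zeta'B']$. By \eqref{ineq}, $|\nu_{i+1}-\nu_i|\leq1$, and $\nu_q$ is the parameter of $\pi$ on this block. The same holds for $\nu_i'$ and $\pi'$.

The first segment has $a=1$ or $b=1$, so the bounds in (E1) give $|\nu_1-\nu_1'|\leq2$. Thus $\nu_1=\nu_1'$. Inductively $|\nu_i-\nu_i'|\leq2$, so $\nu_i=\nu_i'$ for all $i$.
\end{proof}

\begin{prop}\label{packet}
Two members of $\Pi_\psi$ are never neighbours.
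\end{prop}

\begin{proof}
We use induction on the rank. Let $\pi,\pi'\in\Pi_\psi$ be neighbours.

Suppose first that some block is a cluster for both, with first row $w$. The last letter of $w$ must end this row, so $w$ is the only ordering of its letters that is a word of $\pi$. Apply Lemma \ref{ext} to $\pi'\hookrightarrow\langle w\rangle\rtimes\pi'^-$. By Lemma \ref{initial}(1), either $\pi^-\cong\pi'^-$, or $\pi^-$ and $\pi'^-$ are neighbours. The first gives $\pi\cong\pi'$ by (M2), and the second contradicts the induction hypothesis.

So no block is a cluster for both. By (M1) we may change $\psi$ so that every block which is a cluster for neither has one element. On these blocks the parameters $\mu$ agree, by Lemma \ref{single}.

Fix $\rho$. If there are other blocks, let $[A,B]$ be the lowest. Say it is a cluster for $\pi'$, with first row $w$. By Lemma \ref{words}(3), no ordering of $w$ is a word of $\pi$. Lemma \ref{ext} gives $\pi\leq\langle w\rangle\rtimes\pi'^-$. So the parameters agree on all higher blocks by Lemma \ref{upper}, and then on $[A,B]$ by Lemma \ref{charge}. As $\rho$ was arbitrary, $\pi\cong\pi'$, a contradiction.
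\end{proof}

\subsection{Preparatory Lemmas}\label{prep}

A position $k$ is a \emph{cut} of $\pi=\pi(\cC)$ if no cluster contains both $k$ and $k+1$. In that case $\pi_{(k)}$ is computed by applying (M2) and (M3) to the positions $\leq k$, until those that remain lie in the core. Let $h_k$ be the number of positions $\leq k$ missing from $J$. Let $d_k(\pi)\geq h_k$ be the number of them missing from the configuration of $\pi_{(k)}$.

\begin{lemma}\label{bound}
If $\pi$ is rigid and $k\in J$ is a cut outside the core, then $h_k+d_k(\pi)\geq3$.
\end{lemma}

\begin{proof}
If $h_k=0$, then by (a) and (b) the first block after the core is a cluster with $l\geq2$. It lies below the cut, so $d_k\geq4$. If $h_k=d_k=1$, then nothing is deleted in passing to $\pi_{(k)}$, and the lowest position outside the core satisfies (c). In the other cases the inequality is clear.
\end{proof}

\begin{lemma}\label{opposite}
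Let $\pi_1,\pi_2\in\cU_\phi$ be neighbours. Let $k>0$ lie in a cluster or run $[A,B]$ of $\pi_1$ of type $+$, and suppose that $-k\in\In(\pi_2)$.
\begin{enumerate}
\item If $[A,B]$ is a cluster and $k<A$, then $k=\frac12$ or $(B,k)=(0,1)$.
\item If $0<B<k$, then $k$ is a cut of $\pi_1$ and $h_k+d_k(\pi_1)\leq2$.
\item If $B=k$, then $\pi_1$ is not rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the array of $\pi_2$ with corner $-k$. Its first row is $-k,1-k,\ldots$ and its first column is $-k,-k-1,\ldots$. By \eqref{transfer}, every word of $\pi_1$ becomes a word of $\pi_2$ after we delete at most one letter $\pm k$ and put $-k$ in front.

\smallskip
1. By (M2), Lemma \ref{initial}(3) for $\pi_1^-$, and (D1), the word $(B,B+1,\ldots,k,\ B-1,B-2,\ldots,-k)$ is a word of $\pi_1$. It is $k$-bounded, so in the resulting word of $\pi_2$ all letters $\pm k$ come from $R$. A second $-k$ would require $-k-1$, so the final $-k$ is the deleted letter. Then $k$ comes from $R$ and is preceded by $1-k,\ldots,k-1$. This forces $k=\frac12$ or $B\leq1-k$.

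\smallskip
2. Here $k\geq\frac32$. If $[A,B]$ is a cluster, then $k=A$ by part 1. So $k$ is a cut. We observe:
\begin{equation}\label{forbidden}
\text{$\pi_1$ has no $k$-bounded word that contains $k-1$ twice and does not contain $1-k$.}
\end{equation}
Indeed, in $\pi_2$ the block with top $k-1$ supplies $k-1$ at most once, and $R$ supplies it only after $1-k$. We begin our words by passing to $(\pi_1)_{(B-1)}$, which uses only letters of absolute value less than $B$.

Let $[A,B]$ be a run. Apply (M3) to $B,\ldots,k-1$ in turn. This produces the letter $k-1$ once and does not produce $1-k$. Next, $k$ moves to $k-1$. If it does not land in the core, (M3) produces a second $k-1$, contradicting \eqref{forbidden}. So it lands in the core, and $d_k=1$.

Let $[A,B]$ be a cluster. We try to delete the first two entries of each row, from the top down. For the first row this is possible by (M2).

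Suppose that $d_{B-1}(\pi_1)=0$, which includes the case $B=\frac12$. Remove the whole first row. Then $B+1,B$ can follow if $l\geq2$, by (M2). They can also follow if $l=1$ and the position $B+1$ remains and does not land in the core when moved to $B$, by (M3). In these cases $(B,B-1,B+1,B)$ is a word, by (D1). In the remaining cases $h_k=0$ and $d_k=2$, and we are done.

We may therefore assume that the rows beginning with $B,\ldots,j-1$ have been treated, where $j=B+2$, or where $j=B+1$ and $d_{B-1}>0$. At this stage, and at each later one with $j\leq A$, we have
\[
m(j)=1,\qquad m(j-1)\leq0,\qquad m(j-2)\leq0.
\]
By Lemma \ref{poles}(1) we can continue with $\pm j$ and then with $\pm(j-1)$. A negative letter would have to be the third entry $B-2$ of the first row. This happens only for the second of the two letters, and only if $(B,j)=(1,2)$ or $(\frac12,\frac52)$. In those cases $m(j-2)=-1$, so $e_{j-1}+e_{1-j}\geq2$, while $e_{1-j}\leq1$. Hence $j,j-1$ can always follow. On reaching $j=A=k$ we contradict \eqref{forbidden}.

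\smallskip
3. Suppose that $\pi_1$ is rigid. If $[A,B]$ is a cluster, then $l\geq2$, and $k=\frac12$ by part 1. So $(\frac12,-\frac12,\frac32,\frac12)$ is a word of $\pi_1$. In the resulting word of $\pi_2$, a second $-\frac12$ would require $-\frac32$. That word must therefore be $(-\frac12,\frac12,\frac32,\frac12)$. By Lemma \ref{words}(2), the block of $R$ contains $\frac32$, so all four letters come from $R$. But then the second $\frac12$ also requires $-\frac32$.

So $[A,B]$ is a run, and $k\geq1$ by (b). Write $\pi_i\hookrightarrow\sigma_i\rtimes X_i$ with $X_i=(\pi_i)_{(k-1)}$. Of the letters $\pm k$, only $k$ is initial for $X_1$ and for $\sigma_1\rtimes X_1$. Only $-k$ is initial for $X_2$ and for $\sigma_2\rtimes X_2$. Applying Lemma \ref{ext} to the longer of $\sigma_1,\sigma_2$, we see that $X_1$ and $X_2$ are neighbours.

By (b), the position $k-1$ is missing from $X_1$, hence from $X_2$. By Lemma \ref{bound}, $d_k(\pi_1)\neq1$. So $k$ does not land in the core when moved to $k-1$. Thus $k>1$, and $(k,k-1)$ is a word of $X_1$. By \eqref{transfer}, $(-k,k-1)$ or $(-k,k,k-1)$ is a word of $X_2$. The letter $k-1$ must come from $R$, where it requires $1-k$. This is a contradiction.
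\end{proof}

\begin{lemma}\label{same}
Let $\pi_1,\pi_2\in\cU_\phi$ be neighbours, and let $[A,B]$ be a cluster of $\pi_1$ of type $+$. Suppose that $\pi_2$ has initial letters with absolute value in $(B,A]$, and that the one of largest absolute value is a positive letter $k$. Then $l=1$ and $k\in\{B+1,A\}$. Moreover,
\begin{align}
\pi_1^-&\leq D_{(A,B,B-1,\ldots,1-A)}\pi_2&&\text{if }k=A>B+1,\label{top}\\
\pi_1^-&\leq\rho_k\rtimes D_{(k,B,B-1,\ldots,-A)}\pi_2&&\text{if }k=B+1<A.\label{bottom}
\end{align}
\end{lemma}

\begin{proof}
Let $R$ be the array of $\pi_2$ with corner $k$. Its block contains $[A,k]$. Apply \eqref{transfer} to the first row $w=(B,\ldots,-A)$.

If no letter is deleted, then $-k$ comes from $R$. This requires the letter $k-1$, so $k=B+1$. If $-k$ is deleted and $k<A$, then $-k-1$ has no source. This proves the statement on $k$, as well as \eqref{top} and \eqref{bottom}.

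Suppose that $l\geq2$, so that $A\geq B+3$. Apply \eqref{transfer} to the word formed by the first two rows. Its letters are at most $B+1$.

If $k=A$, then $R$ supplies only its corner, because $A-1$ does not occur. The block with top $A-1$ supplies $1-A$ at most once, but the word contains it twice.

If $k=B+1$, then the second row of $R$ is never entered, because $k+1$ does not occur. So $R$ supplies at most two letters $\pm k$, but at least three are needed.
\end{proof}

\subsection{The rigid case}\label{rigid}

\begin{prop}\label{norigid}
A rigid representation $\pi\in\cU_\phi$ has no neighbour in $\cU_\phi$.
\end{prop}

\begin{proof}
Let $\pi'$ be such a neighbour. We compare the blocks of $\pi$ and $\pi'$ in five steps.

\smallskip
\emph{Step 1. If $k$ lies in a cluster or run of $\pi$ of type $\zeta$ with $B>0$, then $-\zeta k\notin\In(\pi')$.} This follows from Lemma \ref{opposite}(2), (3) and Lemma \ref{bound}.

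\smallskip
\emph{Step 2. If $[A,B]$ is a cluster of $\pi$, then no initial letter of $\pi'$ has absolute value in $(B,A]$.} Otherwise take the one of largest absolute value. Its sign is the type of the cluster, by Step 1 if $B>0$, and by our choice of type if $B=0$. Lemma \ref{same} then gives $l=1$, contradicting (a).

\smallskip
\emph{Step 3. Step 1 holds with $\pi$ and $\pi'$ exchanged.} Suppose that $-k\in\In(\pi)$, where $k$ lies in a cluster or run $[A,B]$ of $\pi'$ of type $+$ with $B>0$. Then $B<k$ by Step 1. By Lemma \ref{opposite}(2), $k$ is a cut of $\pi'$ and $h_k+d_k(\pi')\leq2$.

Apply \eqref{transfer} to initial pieces of the first column of $[A,B]$. These contain no negative letter, so the array of $\pi$ with corner $-k$ supplies only its corner.

The position $k$ is also a cut of $\pi$. If $k=A$, this follows from Step 2. If $k<A$, then the letter $k+1$ of the column must be a corner of $\pi$.

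We also obtain
\[
0\neq D_{(B,\ldots,k)}\pi'\leq D_{(-k,B,\ldots,k-1)}\pi .
\]
By Lemma \ref{words}(1), no letter of these two words can be immediately repeated. By (D3), both sides are therefore one irreducible representation $Y$, and each of $\pi,\pi'$ embeds in a representation induced from $Y$ and $k$-bounded letters. Hence $\pi_{(k)}=Y_{(k)}=\pi'_{(k)}$. So $h_k+d_k(\pi)\leq2$, contradicting Lemma \ref{bound}.

\smallskip
\emph{Step 4. Step 2 holds with $\pi$ and $\pi'$ exchanged.} Suppose that it fails for a cluster $[A,B]$ of $\pi'$. By Step 3 and (M1), we may apply Lemma \ref{same} with $\pi_1=\pi'$ and $\pi_2=\pi$. So the positions $B+1,\ldots,A-1$ are free of type $+$ in $\pi'^-$. By Step 2, no cluster of $\pi$ contains both $A$ and $A+1$, or both $B-1$ and $B$. There are three cases.

\emph{Case $A=B+1$.} In $\pi$, the position $A$ is the corner of a run of type $+$, and $B$ is free. By Step 1, $B$ lies in the core or in a run of type $+$. This is condition (b).

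\emph{Case $k=A>B+1$.} By \eqref{top} and (D1), $(B,\ldots,1-A)$ is a word of $\pi$. So $B\in\In(\pi)$. The letter $1-A$ comes from the block of $\pi$ with top $A-1$, whose corner $y$ therefore occurs in this word.

Suppose that $y\neq B$. Then $y<0$ and $B<|y|<A$. For $B>0$ this contradicts Step 3. For $B=0$, Lemma \ref{opposite}(1) gives $y=-1$. But $0\in\In(\pi)$, so $0$ and $1$ lie in one cluster of $\pi$, and $-1$ is not a corner.

Hence this block is $[A-1,B]$, of type $+$. It is a cluster by Lemma \ref{words}(3), so it has $l\geq2$. Form $\pi^-$ with respect to it. Then \eqref{top} reads $\pi'^-\leq D_A\pi^-$, and this is an equality by (D3). By (M2), Lemma \ref{initial}(2) and (D1), $D_A\pi^-$ has the word $(B+1,\ldots,2-A)$. This contradicts Lemma \ref{words}(3) for $\pi'^-$.

\emph{Case $k=B+1<A$.} By \eqref{bottom} and Lemma \ref{words}(3), the block of $\pi$ with corner $k$ is a cluster. It equals $[A,k]$, and it has $l\geq2$. Form $\pi^-$ with respect to it, so that $\pi'^-\leq\rho_k\rtimes\pi^-$. The letter $k$ is initial for $\pi'^-$ but not for $\pi^-$, so $D_k\pi'^-=\pi^-$. By (M2), $(k,k+1,k,\ldots,1-A)$ is then a word of $\pi'^-$. This again contradicts Lemma \ref{words}(3).

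\smallskip
\emph{Step 5. The representations lie in one packet.} By Steps 2 and 4, each cluster of one of them is a cluster of the other, or lies in a run or in the core of the other. By Steps 1 and 3, the types agree wherever (M1) does not let us choose them. Take the clusters of both as blocks, and make all remaining positions one-element blocks. This gives a parameter $\psi$ with $\pi,\pi'\in\Pi_\psi$, contradicting Proposition \ref{packet}.
\end{proof}

By Lemmas \ref{limit} and \ref{noself} and Proposition \ref{norigid}, rigid representations are isolated.

\subsection{The non-rigid case}\label{nonrigid}

Let $\delta=\langle w\rangle$ be self-dual, and let $\pi_0$ be unitary of good parity. Suppose that $\delta\abs^s\rtimes\pi_0$ is irreducible for $0\leq s<s_0$. These representations are hermitian and the first is unitary, so all are unitary. Every constituent of $\delta\abs^{\pm s_0}\rtimes\pi_0$ is a limit of them \cite{T2}, and so is not isolated. By (G1), irreducibility only has to be checked when the exponents lie in $\Lambda$. We treat the three conditions in turn.

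\smallskip
\emph{Condition (b).} By (M1) and Lemma \ref{equal}, or by (M3) if $j=\frac12$, we have $\pi\leq\langle\zeta j,\ldots,\zeta(1-j)\rangle\rtimes\pi_0$. Here $s_0=\frac12$, and there is nothing to check.

\smallskip
\emph{Condition (c).} By (M3), $\pi\leq\rho_{\pm x}\rtimes\pi_0$, where the core of $\pi_0$ contains all positions up to $x-1$. Take $\delta=\rho$ and $s_0=x$. For a position $s\leq x-1$, the representation $\rho_s\rtimes\pi_0$ is irreducible by Lemma \ref{poles}(2) if $s>0$, and by (E2) if $s=0$.

\smallskip
\emph{Condition (a).} Aubert duality preserves irreducibility, so we may assume that the cluster $[A,B]$ has type $+$. Then $\pi\leq\Delta[B,-A]\rtimes\pi^-$. Take $\delta=\Delta[\frac{A+B}2,-\frac{A+B}2]$ and $s_0=\frac{A-B}2$. We must show that $\Delta[y,-z]\rtimes\pi^-$ is irreducible for positions $B<y\leq z<A$. These positions lie in one run of $\pi^-$ of type $+$.

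For $y=z$, make $y$ a one-element block and use (E2). For $y<z$ we check the hypothesis of Lemma \ref{poles}(3).

If $\pi^-$ supplies some letter of $(y,\ldots,-z)$, then it supplies $-z$. Lemma \ref{words}(3) forbids this.

Suppose that $\pi^-$ supplies some letter of $(z,\ldots,-y)$. Then it supplies $-y$, since otherwise all letters are removed from $\Delta[y,-z]$. It has no initial letter in $(y,z]$, so the subword it supplies is $y$-bounded. Lemma \ref{words}(3) forbids this too.

\smallskip
This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{tempered}]
A tempered representation that is not a discrete series is a summand of some $\delta\rtimes\pi_0$ with $\delta$ and $\pi_0$ tempered. It is a limit of summands of $\delta\abs^{it}\rtimes\pi_0$ as $t\to0$, so it is not isolated. For a discrete series, all positions are free of type $+$ by (M4). Then (i) is the negation of (b). Given (i), conditions (ii) and (iii) together are the negation of (c).
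\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{poles}}\label{app1}

Let $\delta$ be $\rho_x$ with $x>0$, or $\Delta[z,-y]$ with $0<y<z$. Consider the two standard intertwining operators between $\delta\abs^s\rtimes\pi$ and $\delta^\vee\abs^{-s}\rtimes\pi$. Their product is the inverse of the Plancherel measure. By multiplicativity and the known supercuspidal reducibility points \cite{Ar,X1}, its pole at $s=0$ has order
\[
\sum_t g(t)+\sum_{t<t'}f(t+t'),
\]
where $t,t'$ run over the letters of $\delta$. Here $g(t)=2n(t)-n(t-1)-n(t+1)$, decreased by $1$ if $|t|=\frac12$. Also $f(0)=2$, $f(\pm1)=-1$, and $f$ vanishes elsewhere. The order is thus $m(x)-m(x-1)$ for $\rho_x$, and $m(y)+m(z)-1$ for $\Delta[z,-y]$.

We next bound the pole of the operator with target $\langle w\rangle\rtimes\pi$. It is determined by a map from the Jacquet module of its source to $\rho_{w_1}\otimes\cdots\otimes\rho_{w_r}\otimes\pi$, twisted by $s$. This map is holomorphic on the term of the geometric lemma given by the open cell. It is extended to the whole Jacquet module by annihilating the other terms with the Bernstein centre of the Levi subgroup, as in \cite[IV.1]{W}. Only terms that contribute to $D_w$ can cause a pole. If there is no further such term, the operator is holomorphic. If there is exactly one, and it removes no letter from $\pi$, then its exponents differ from those of the open cell by $0$ or $\pm2s$. The pole is then at most simple.

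1. Put $e=e_{-x}(\pi)$ and embed $\pi$ in $(\rho_{-x})^e\rtimes\pi_0$ with $-x\notin\In(\pi_0)$. The operator with target $\rho_{-x}\rtimes\pi$ is the restriction of a composite of $2e+1$ operators. The first $e$, and the operator for $\pi_0$, are holomorphic. The last $e$ have simple poles. So the pole has order at most $e_{-x}(\pi)$. Likewise the opposite operator has a pole of order at most $e_x(\pi)$. Comparing with their product gives the inequality.

2. Both operators are holomorphic and their product is non-zero. So they are isomorphisms, and (D4) applies.

3. By (D2), the word $(y,\ldots,-z)$ is given by one term, and the word $(z,\ldots,-y)$ by two. So the two pole orders have sum at most $1$, while the product has a simple pole. Hence the leading coefficients are isomorphisms, and (D4) applies.\qed

\subsection{Proof of Lemma \ref{words}}\label{app2}

We follow the method behind \cite[Proposition 8.3]{X2}. Write $\psi=\psi_+\oplus\psi_-$ according to the parity of the dimension of the Arthur $\mathrm{SL}_2$. Consider the endoscopic identity for $s=s_\psi$. It says that $\sum_{\pi\in\Pi_\psi}\pi$, with all coefficients $+1$, is the transfer of the stable character of $\psi_+\times\psi_-$.

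Derivatives commute with ordinary and twisted transfer, up to the usual quadratic twist \cite[Section 6]{X1}. So a word $w$ of a member of $\Pi_\psi$ is a shuffle of two words $w_+,w_-$ with the following property. The product of the Speh representations of $\psi_\pm$ has a non-zero Jacquet module that begins with $w_\pm$ and ends with $w_\pm^\vee$.

The Jacquet modules of a Speh representation are obtained by deleting entries of its array from the top left and from the bottom right \cite{KL}. This gives part 1.

In part 2, the words $w_\pm$ and $w_\pm^\vee$ are $A$-bounded, so all their letters $\pm A$ come from the array of $[A,B]$. Each such letter of $w$ uses two entries $\pm A$, one on each side. The array has two such entries, and only one if $A=0$.

For part 3, make $j$ a one-element block. For $j>0$, the letter $-\zeta j$ must be preceded by $\zeta j$. Now apply part 2, which also covers $j=0$.\qed

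\subsection{Proof of Lemma \ref{limit}}\label{app3}

The argument is a $p$-adic version of the one in \cite{V}. Choose irreducible unitary $\pi_i\to\pi$ with $\pi_i\not\cong\pi$. Their supercuspidal supports converge to that of $\pi$ \cite{T2}. Points of the unitary dual are closed, and each support has finitely many irreducible representations. So we may assume that these supports differ from that of $\pi$.

Choose a compact open subgroup $K$ such that taking $K$-fixed vectors embeds the Bernstein block of $\pi$ as a direct factor of the category of modules over the Hecke algebra $\mathcal H$ of $K$. This algebra is finitely generated. The dimensions of the $\pi_i^K$ are bounded, and so are the operators $\pi_i(h)$ for each $h\in\mathcal H$. After passing to a subsequence and choosing orthonormal bases, the modules $\pi_i^K$ converge to a unitary module $\Pi$. Since $\pi_i\to\pi$, it contains $\pi^K$. Its constituents come from $\cU_\phi$. Write $\Pi=\Pi_1\oplus\Pi_2$, where $\Pi_1$ is the $\pi$-isotypic part.

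Suppose that $\Pi_2\neq0$. Let $c_i(h):\Pi_1\to\Pi_2$ be the off-diagonal block of $\pi_i(h)$, and regard $c_i$ as a vector through its values on finitely many generators. Conjugating $\pi_i$ by $1+T$, with $T:\Pi_1\to\Pi_2$ linear, changes $c_i$ to first order by the coboundary of $T$. The coboundary map is injective, because $\mathrm{Hom}_{\mathcal H}(\Pi_1,\Pi_2)=0$. By the implicit function theorem, we can conjugate by some $1+T_i$ with $T_i\to0$ so that $c_i$ becomes orthogonal to all coboundaries.

We have $c_i\neq0$, because $\pi_i^K$ is irreducible. A limit point of $c_i/\|c_i\|$ is a non-zero cocycle orthogonal to the coboundaries. Hence $\Ext^1(\Pi_1,\Pi_2)\neq0$, and $\pi$ has a neighbour in $\cU_\phi$.

Suppose that $\Pi_2=0$. For large $i$, the support of $\pi_i$ meets a line that is not self-dual. By (G2), after passing to a subsequence,
\[
\pi_i\cong\tau_1\abs^{s_{1,i}}\times\cdots\times\tau_r\abs^{s_{r,i}}\rtimes\pi_0,
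\]
where $r\geq1$, the irreducible $\tau_j$ and $\pi_0$ are fixed, and $s_{j,i}\to0$. Comparing characters in the limit shows that all constituents of $\tau_1\times\cdots\times\tau_r\rtimes\pi_0$ are isomorphic to $\pi$. Take for $\tau$ any constituent of $\tau_1\times\cdots\times\tau_r$.\qed

\end{document}
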